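\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}

\begin{document}
\title{Exact conductance bounds for finite size systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the heat current through a finite-size system coupled to two
bosonic baths, without expanding in the coupling or in the temperature
difference. The conductance never exceeds $\pi k_B^2T/6\hbar$, whatever
the degeneracies of the spectrum. Our main result is a lower bound,
independent of the length, for spin chains with a local conservation law
whose equilibrium current differs at the two bath temperatures. It
proves that a Heisenberg chain whose end spins are coupled to thermal
baths violates Fourier's law and conducts heat ballistically, at any
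non-zero coupling strength.
\end{abstract}

\maketitle

For a closed ring of $N$ sites with eigenstates
$H_0|n\rangle=\epsilon_n|n\rangle$, the Kubo formula gives a thermal
conductivity with a zero-frequency peak of weight ($\hbar=k_B=1$,
$\beta=1/T$):
\begin{equation}
D=\frac{\pi\beta^2}{N}\sum_{\epsilon_m=\epsilon_n}
\frac{e^{-\beta\epsilon_m}}{Z}|\langle m|\hat J|n\rangle|^2 ,
\label{drude}
\end{equation}
where $\hat J$ is the total energy current. In the Heisenberg chain this
Drude weight survives as $N\to\infty$, because $\hat J$ overlaps with a
conserved quantity~\cite{ZNP}.

Wu and Berciu~\cite{WB} pointed out that such expressions do not apply
to a finite system placed between baths. They included the baths through
the Redfield equation and obtained a Kubo formula free of singular terms
from degenerate states. Their result is of first order in the
temperature difference $\Delta T$, rests on an equation of second order
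in the coupling $\lambda$, and assumes a unique steady state.

Two questions remain. The first is whether the response of the exact
dynamics is equally well behaved. The second is whether the conservation
law behind Eq.~(\ref{drude}) has any effect once baths are attached,
since they destroy it at the contacts. Redfield calculations on short
chains suggested that it does not, and that anomalous heat transport
requires a mapping to free fermions~\cite{WB2}.

The results known to us leave the second question open. Green-Kubo
formulae for open systems~\cite{KDN,JOP} do not control the dependence
on $N$. Positivity of the current has been proved for couplings that are
small at fixed $N$~\cite{AS}. Prosen's solution of the open XXZ
chain~\cite{Prosen} uses Lindblad spin pumps instead of thermal baths.
Closest to our work, Doyon~\cite{Doyon} bounded a ballistic current from
below by a difference of equilibrium ``pressures'', an idea that we
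borrow (see also Ref.~\cite{VKM}). His bound concerns two halves of one
infinite homogeneous system, and needs a regularity assumption on the
dynamics.

In this Letter we answer both questions for the Hamiltonian from which
the Redfield equation of Ref.~\cite{WB} is derived:
\begin{equation}
H=H_0+\sum_{\alpha,k}\omega_k b^\dag_{\alpha k}b_{\alpha k}
+\sum_\alpha A_\alpha\left[b_\alpha(g_\alpha)+h.c.\right].
\label{model}
\end{equation}
Here $\alpha=L,R$, the $A_\alpha$ are Hermitian system operators with
$\|A_\alpha\|\le1$, and $b(f)=\sum_k f_k^*b_k$. We take
$\omega_k=k\varepsilon$ for $1\le k\le\varepsilon^{-2}$, and
$g_{\alpha k}=\sqrt{\varepsilon I_\alpha(\omega_k)}$. Each spectral
density $I_\alpha$ is smooth and strictly positive for $\omega>0$, is
bounded by a multiple of $\omega^se^{-\omega/\omega_c}$ for some
$s,\omega_c>0$, and has an integrable sine transform. An example is
$\lambda^2\omega^se^{-\omega/\omega_c}$, with any $\lambda\neq0$.

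The initial state is $\rho(0)=\rho_S\otimes\gamma_L\otimes\gamma_R$,
where $\rho_S$ is arbitrary and the baths are thermal at
$T_{L/R}=T\pm\Delta T/2>0$, with $\Delta T>0$. If $Q_\alpha$ is the
energy gained by bath $\alpha$ up to time $t$, the mean heat current is
\begin{equation}
\cJ(t)=\frac{Q_R-Q_L}{2t}.
\end{equation}
The continuum limit $\varepsilon\to0$ is always taken first, at fixed
$N$ and $t$~\cite{limit}. We do not assume that a steady state is
reached, or that it is unique.

Our first statement is:

(I) {\em For any system with a finite-dimensional Hilbert space, every
limit point $\cJ$ of $\cJ(t)$ as $t\to\infty$ satisfies}
\begin{equation}
0\le\frac{\cJ}{\Delta T}\le\frac{\pi T}{6}.
\label{upper}
\end{equation}
The right-hand side is the familiar quantum of thermal conductance,
known from Pendry's single-channel entropy argument and from the
Landauer formula~\cite{Pendry,TS}. What we add is a derivation from
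Eq.~(\ref{model}) for interacting systems at any $\Delta T$.

For the second statement, let $H_0$ be a nearest-neighbour chain of $N$
spins $\frac12$, translation invariant except for fixed fields on the
end spins. Let $A_L$ and $A_R$ be fixed operators on the first and last
spin. On the half-infinite chain seen from the left end, let $\cC$ be
the smallest unital $*$-algebra of local operators such that (a)
$[H_0,A_L]\in\cC$, and (b) $[H_0,O]\in\cC$ whenever $O\in\cC$ commutes
with $A_L$. We call the left contact {\em effective} if $\cC$ contains
all local operators, and similarly on the right.

Suppose that the bulk has a local conserved density $q_l$ with a local
current $\theta_l$, both translation covariant:
\begin{equation}
i[H_0,q_l]=\theta_l-\theta_{l+1},\qquad p(T)=\langle\theta_l\rangle_T .
\label{cont}
\end{equation}
The pressure $p(T)$ is evaluated in the Gibbs state of the infinite
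closed chain. Our main result is:

(II) {\em If both contacts are effective and $p(T_L)\ne p(T_R)$, there
are constants $c>0$ and $N_0$ such that}
\begin{equation}
\cJ(t)\ge c\quad\mbox{\em for all } N\ge N_0,\ t\ge N_0N
\mbox{ \em and all }\rho_S .
\label{lower}
\end{equation}
We prove (I) and (II) in turn, and then verify the hypotheses of (II)
for the Heisenberg chain.

We use the interaction picture with respect to the baths. The propagator
$U(s',s)$ is generated by $H_0+\sum_\alpha A_\alpha\phi_\alpha(u)$,
where $\phi(u)=b(g_u)+h.c.$ and $g_u=e^{i\omega u}g$. The index $\alpha$
is dropped when only one bath is involved. We write $U=U(t,0)$,
$\rho=U\rho(0)U^\dag$, and $O(u)=U(u,0)^\dag OU(u,0)$ for system
operators. Averages $\langle\cdot\rangle$ are taken in a purification
$\psi$ of $\rho(0)$. The one-particle scalar product is $(f,g)$, and
$n=(e^{\beta\omega}-1)^{-1}$. The equation of motion of $b(f)$
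integrates to the input-output relation~\cite{GC}:
\begin{equation}
U^\dag b(f)U=b(f)-i\int_0^tdu\,(f,g_u)A(u).
\label{io}
\end{equation}

Call $\xi=U(u,s_\nu)O_\nu\cdots U(s_2,s_1)O_1U(s_1,0)\psi$ a
{\em history} if the $O_j$ are system operators with $\|O_j\|\le1$ and
all times lie in $[0,t]$, in any order. An operator $\Phi$ linear in the
$b,b^\dag$ commutes with the $O_j$, and its commutator with $\phi_\alpha$
is a number. Moving it through the $\nu+1$ propagators as in
Eq.~(\ref{io}) gives
\begin{equation}
\|\Phi\xi\|\le\|\Phi\psi\|+(\nu+1)\sum_\alpha\int_0^tdv\,
\big|[\Phi,\phi_\alpha(v)]\big| .
\label{hist}
\end{equation}
For $\Phi=\phi_\alpha(u)$, the assumptions on $I_\alpha$ make this bound
independent of $N$, $t$ and $\rho_S$. Hence each multi-time correlation
function of local operators is Lipschitz in its times, uniformly in $N$,
$t$ and $\rho_S$. The coupling energy is also bounded, so energy
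conservation gives $Q_L+Q_R=O(N)$.

Let $S(\cdot\|\cdot)$ be the relative entropy, and let
$\sigma=2^{-N}1\otimes\gamma_L\otimes\gamma_R$. Since $U$ conserves the
von Neumann entropy, we have the standard balance~\cite{JP}:
\begin{align}
\cS\equiv S(\rho\|\sigma)&=\beta_LQ_L+\beta_RQ_R+O(N)\notag\\
&=(\beta_R-\beta_L)\,t\cJ(t)+O(N).
\label{balance}
\end{align}
For a general finite system, $2^N$ stands for the dimension and $O(N)$
for a term bounded in $t$. The left inequality in Eq.~(\ref{upper})
follows from $\cS\ge0$.

To prove the right inequality, consider one bath. For a Hermitian
one-particle matrix $w$, let $\hat w=\sum w_{kk'}b_k^\dag b_{k'}$, and
let $Q[w]$ be the change of its average between $0$ and $t$, so that
$Q[\omega]=Q_\alpha$. By Eq.~(\ref{io}),
\begin{align}
Q[w]={}&2\,{\rm Im}\int_0^tdu\,\langle b^\dag(wg_u)A(u)\rangle\notag\\
&+\int_0^t\!\!\int_0^tdu\,dv\,(g_u,wg_v)\langle A(u)A(v)\rangle .
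\label{Qw}
\end{align}
The first integrand is at most $\|n^{1/2}wg_u\|$ in modulus.

Choose a smooth cutoff $0\le\zeta(\omega)\le1$ with compact support in
$(0,\infty)$, and define
\begin{equation}
E=\int_0^tds\,|v_s)(v_s|,\qquad
v_s=\sqrt{\frac{\varepsilon\omega}{2\pi}}\,\zeta(\omega)e^{i\omega s}.
\notag
\end{equation}
The integral over a full period $2\pi/\varepsilon$ equals
$\omega\zeta^2$, so $0\le E\le\omega\zeta^2$. For $w=\omega(1-\zeta^2)$,
Eq.~(\ref{Qw}) and Parseval's identity give
$|Q[w]|/t\le2\|n^{1/2}wg\|+2\pi\sup(wI)$. This tends to zero as the
interval on which $\zeta=1$ grows to $(0,\infty)$. In the continuum
limit, $w=\omega\zeta^2-E$ is the integral of $|v_s)(v_s|$ over
$s\notin[0,t]$. Since $(v_s,g_u)$ is a Schwartz function of $u-s$, both
terms of Eq.~(\ref{Qw}) are bounded in $t$ for this $w$. Therefore
$(Q[E]-Q_\alpha)/t\to0$ if we let $t\to\infty$ and then $\zeta\to1$.

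Let $F(w)=\ln{\rm Tr}\,e^{-\hat w}=-\tr\ln(1-e^{-w})$. Take any
$\beta'=1/T'>0$ and put $\kappa=\beta'-\beta$, so that
$\beta\omega+\kappa E>0$. The bath state $\rho_\alpha$ has non-negative
entropy relative to the state proportional to
$\exp(-\beta\hat\omega-\kappa\hat E)$. This reads
\begin{align}
S(\rho_\alpha\|\gamma_\alpha)\ge{}&-\kappa\left(Q[E]+\tr nE\right)
\notag\\&+F(\beta\omega)-F(\beta\omega+\kappa E).
\label{var}
\end{align}
The second line equals $\int_0^\kappa dx\,\tr[E\Psi(\beta\omega+xE)]$,
with $\Psi(y)=(e^y-1)^{-1}$. Uniformly in $x$, we have the
Szeg\H{o}-type limit
\begin{equation}
\frac1t\tr[E\Psi(\beta\omega+xE)]\to
\int\frac{d\omega}{2\pi}\,\omega\zeta^2\,
\Psi(\beta\omega+x\omega\zeta^2).
\notag
\end{equation}
Indeed, $E\ge0$ has trace $O(t)$ and acts in a fixed frequency band. On
that band the spectrum of $\beta\omega+xE$ stays in a compact subset of
$(0,\infty)$, so it is enough to treat polynomial $\Psi$. The trace of a
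monomial is an integral, over times in $[0,t]$, of a cyclic product of
Schwartz functions of their differences. Extending all integrations but
one to the real line costs $O(1)$, and gives the right-hand side.

Since $\int d\omega\,\omega n/2\pi=\pi T^2/12$, Eq.~(\ref{var}) becomes
\begin{equation}
\frac{S(\rho_\alpha\|\gamma_\alpha)}{t}\ge
-\kappa\left[\frac{Q_\alpha}{t}+\frac{\pi T_\alpha^2}{12}\right]
+\frac{\pi(T_\alpha-T')}{12}-o(1).
\notag
\end{equation}
For each bath we choose $T'$ to be the temperature of the other one, and
add the two inequalities. Because $\sigma$ is a product state,
$\cS\ge\sum_\alpha S(\rho_\alpha\|\gamma_\alpha)$. With
Eq.~(\ref{balance}) this gives $\cJ\ge2\cJ-\pi(T_L^2-T_R^2)/12$, which
completes the proof of (I).

We now turn to (II). If it were false, there would be a sequence of
lengths, times and initial states with $N\to\infty$, $t/N\to\infty$ and
$\limsup\cJ(t)\le0$. By Eq.~(\ref{balance}), along this sequence
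\begin{equation}
\cS/t\to0 .
\label{zero}
\end{equation}
We show that this forces each end of the chain into equilibrium with its
own bath. Deducing local equilibrium from small entropy production is an
established strategy for Markov dynamics, both classical~\cite{ELS} and
quantum~\cite{BCV}. Here there is no Markov generator, and we extract
the information from the bosons that the chain has emitted.

Consider the left end, and set $A=A_L$, $\beta=\beta_L$. Let
$\Lambda=O_\nu(u_\nu)\cdots O_1(u_1)$ be a product of local operators at
fixed distances from this end, and let $\Lambda_s$ be the same product
with all times shifted by $s$. Define
\begin{equation}
\langle\Lambda\rangle_\infty=\lim\frac1t\int ds\,
\langle\Lambda_s\rangle ,
\notag
\end{equation}
where the integral covers those $s$ for which all times lie in $[0,t]$.
By the Lipschitz bound and a diagonal argument, all these limits exist
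along a subsequence. We choose it to work for the right end as well.

The functional $\langle\cdot\rangle_\infty$ is positive, stationary and
continuous in the times. The Gelfand-Naimark-Segal construction
therefore represents it by a vector $\Omega$ and bounded operators
$O(u)=e^{i\cL u}Oe^{-i\cL u}$, with $\cL$ self-adjoint and
$\cL\Omega=0$. Let $\cM$ be the von Neumann algebra that these operators
generate. If $O$ commutes with $A$, the bath drops out of its equation
of motion. Passing to the limit in the integrated equation, we get
\begin{equation}
\frac{d}{du}O(u)=\big(i[H_0,O]\big)(u)\qquad\mbox{if }[O,A]=0 .
\label{eom}
\end{equation}

For $G,\Lambda\in\cM$, the spectral theorem defines finite complex
measures $\mu_\pm$ by
\begin{align}
\langle G(u)\Lambda\rangle_\infty&=\int e^{-i\omega u}\mu_+(d\omega),
\notag\\
\langle\Lambda G(u)\rangle_\infty&=\int e^{-i\omega u}\mu_-(d\omega).
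\notag
\end{align}
We call $G$ {\em thermal} if, for all $\Lambda\in\cM$, they obey the
Kubo-Martin-Schwinger (KMS) relation
\begin{equation}
\mu_+=e^{\beta\omega}\mu_- .
\label{kms}
\end{equation}
Tested against a continuous function of compact support, this relation
is weakly continuous in $G$ and in $\Lambda$ separately.

The key step is that {\em Eq.~(\ref{zero}) implies Eq.~(\ref{kms}) for
$G=A$ at all $\omega\ne0$}. It suffices to prove this for products
$\Lambda$ as above, with $\|O_j\|\le1$ and $|u_j|\le u_0$. It also
suffices to take $\omega>0$, because complex conjugation maps the
relation for $(\Lambda,\omega)$ to that for $(\Lambda^\dag,-\omega)$.

Let $\omega_0$ range over a compact subset of $(0,\infty)$, and let
$\delta<\min(1,\omega_0/6)$. Below, $C$ denotes constants that depend
only on this subset and on $\beta$. Choose a smooth $\chi\ge0$ supported
in $[-1,1]$, with $\sum_{j\in\mathbb Z}\chi(x+j)^2=1$. Let $\tau>u_0$ be
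a multiple of $2\pi/\delta$, and put $s_m=s_0+m\tau$, where
$0\le s_0<\tau$ and $1\le m\le M=\lfloor t/\tau\rfloor-2$. The wave
packets
\begin{equation}
f_m=\sqrt{\frac\varepsilon\delta}\,
\chi\Big(\frac{\omega-\omega_0}{\delta}\Big)e^{i\omega s_m}
\notag
\end{equation}
are orthonormal if $\delta/\varepsilon$ is an integer and
$2\pi/\varepsilon>t$, as one sees by summing over $k$ modulo
$\delta/\varepsilon$. We let $\varepsilon\to0$ through such values, and
write $b_m=b(f_m)$. Then $(f_m,g_u)\to\Gamma(u-s_m)$, where
\begin{equation}
\Gamma(u)=\frac1{\sqrt\delta}\int d\omega\,
\chi\Big(\frac{\omega-\omega_0}{\delta}\Big)\sqrt{I(\omega)}\,
e^{i\omega u}
\label{Gamma}
\end{equation}
is a Schwartz function. Thus packet $m$ meets the chain near the time
$s_m$.

We first show that a typical packet leaves in a thermal state, almost
independent of everything except the earlier packets. Let $P$ project on
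the span of the $f_m$, and define $w$ by
$\omega+w=\omega_0P+(1-P)\omega(1-P)$. Then
\begin{equation}
w=-P(\omega-\omega_0)-(1-P)(\omega-\omega_0)P
\notag
\end{equation}
acts in the band $|\omega-\omega_0|\le\delta$, with $\|w\|\le2\delta$
and $\tr w^2\le2M\delta^2$. Let $\sigma_\pm$ be obtained from $\sigma$
by replacing $\omega$ with $\omega\pm w$ in the left bath. From the
definition of the relative entropy,
\begin{align}
&S(\rho\|\sigma_+)+S(\rho\|\sigma_-)-2\cS\notag\\
&\quad=F(\beta\omega+\beta w)+F(\beta\omega-\beta w)-2F(\beta\omega).
\notag
\end{align}
For $|x|\le1$ the spectrum of $\omega+xw$ on the band lies above
$\omega_0/2$. The second derivative of $F(\beta\omega+x\beta w)$ is
therefore at most $C\,\tr w^2$, and
$S(\rho\|\sigma_+)\le2\cS+CM\delta^2$.

In $\sigma_+$, each packet is an independent oscillator in the thermal
state $\gamma_0$ of frequency $\omega_0$. Let $\rho^{(m)}$ and
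$\sigma_+^{(m)}$ be the states with packets $1,\dots,m$ traced out, and
let $d_m=S(\rho^{(m-1)}\|\gamma_0\otimes\rho^{(m)})$. The chain rule
$S(\rho^{(m-1)}\|\sigma_+^{(m-1)})=d_m+S(\rho^{(m)}\|\sigma_+^{(m)})$
telescopes to
\begin{equation}
\frac1M\sum_{m=1}^Md_m\le\frac{2\cS}{M}+C\delta^2 .
\label{chain}
\end{equation}

Next, the chain at time $s_m$ can be reconstructed from the final state
without using the earlier packets. To see this, note that
\begin{equation}
\Xi_m\equiv U\Lambda_{s_m}U^\dag
=U(t,s_m+u_\nu)O_\nu\cdots O_1U(s_m+u_1,t)
\notag
\end{equation}
involves only times later than $s_m-u_0$. Define $\tilde\Xi_m$ by
removing from $g_u$, in every propagator, its components along
$f_1,\dots,f_{m-1}$. This operator has norm at most one and acts
trivially on those packets.

Replace the propagators one at a time by Duhamel's formula, keeping the
exact ones on the right. The removed field then always acts on a
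history. By Eq.~(\ref{hist}), each $b_j$ and $b_j^\dag$ is bounded on
these histories by a constant $C'$, which may depend on $\delta$ and
$\nu$ but not on $\tau$, $N$ or $t$. Hence, in the continuum limit,
\begin{equation}
\|(\Xi_m-\tilde\Xi_m)U\psi\|\le2(\nu+1)C'\sum_{j\ge1}
\int_{j\tau-u_0}^\infty\!\!du\,|\Gamma(u)| ,
\label{duhamel}
\end{equation}
and likewise for the adjoints. The right-hand side vanishes as
$\tau\to\infty$.

Now let $\hat n=b_m^\dag b_m$, and split $b_m=b'+b''$, where
$b'=b_m1_{\hat n\le n_0}$ and $n_0=\delta^{-1/2}$. Since
$\gamma_0b'=e^{\beta\omega_0}b'\gamma_0$, the average of
$b'\tilde\Xi_m-e^{\beta\omega_0}\tilde\Xi_mb'$ vanishes in the state
$\gamma_0\otimes\rho^{(m)}$. By Pinsker's inequality, its average in
$\rho$ is at most $C\sqrt{n_0d_m}$ in modulus.

For the remainder, both $\|b''U\psi\|^2$ and $\|(b'')^\dag U\psi\|^2$
are at most ${\rm Tr}\,\rho\,\hat n_>$, where
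$\hat n_>=(\hat n+1)1_{\hat n+1>n_0}$. The Gibbs variational principle
for packet $m$ gives
\begin{align}
\frac{\beta\omega_0}{2}{\rm Tr}\,\rho\,\hat n_>
&\le d_m+\ln{\rm Tr}\,\gamma_0e^{\beta\omega_0\hat n_>/2}\notag\\
&\le d_m+Ce^{-\beta\omega_0n_0/2}.\notag
\end{align}
The last term is at most $C\delta^2$. Together with
Eq.~(\ref{duhamel}), these estimates give
\begin{equation}
\left|{\rm Tr}\,\rho\,(b_m\Xi_m-e^{\beta\omega_0}\Xi_mb_m)\right|
\le C\sqrt{n_0d_m}+C\delta+r_\tau ,
\label{out}
\end{equation}
where $r_\tau\to0$ as $\tau\to\infty$ at fixed $\delta$, uniformly in
$m$, $s_0$, $N$ and $t$.

Eq.~(\ref{out}) is a KMS relation between $\Lambda_{s_m}$ and the
outgoing field $U^\dag b_mU$. The incoming field obeys one as well,
because $\rho(0)b(f)=b(e^{\beta\omega}f)\rho(0)$:
\begin{align}
&\left|\langle b_m\Lambda_{s_m}
-e^{\beta\omega_0}\Lambda_{s_m}b_m\rangle\right|\notag\\
&\qquad\le\|n^{1/2}(e^{\beta\omega}-e^{\beta\omega_0})f_m\|\le C\delta .
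\label{in}
\end{align}
By Eq.~(\ref{io}), the two fields differ by
$-i\int_0^t du\,\Gamma(u-s_m)A(u)$. We subtract the two relations and
average over $m$ and $s_0$, using Eq.~(\ref{chain}) and the concavity of
the square root. We then pass to the limit along the sequence, where
$\cS/M\to0$ by Eq.~(\ref{zero}), and finally let $\tau\to\infty$. The
result is
\begin{equation}
\left|\int du\,\Gamma(u)\langle A(u)\Lambda
-e^{\beta\omega_0}\Lambda A(u)\rangle_\infty\right|\le C\delta^{3/4}.
\notag
\end{equation}
By Eq.~(\ref{Gamma}), this is the same as
\begin{equation}
\left|\int\frac1\delta\chi\Big(\frac{\omega-\omega_0}{\delta}\Big)
\sqrt{I}\,\big[\mu_+-e^{\beta\omega_0}\mu_-\big](d\omega)\right|
\le C\delta^{1/4}.
\notag
\end{equation}
Integrate the expression inside the modulus against a continuous
function $\eta(\omega_0)$ of compact support in $(0,\infty)$, and let
$\delta\to0$. We find
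$\int\eta\sqrt I\,(d\mu_+-e^{\beta\omega}d\mu_-)=0$. Since $I>0$, the
key step is proved.

Equilibrium now spreads from the contact into the chain. The thermal
operators form a weakly closed subspace of $\cM$ that contains $1$ and
is invariant under time translations and adjoints. They also form an
algebra. To show this, smear thermal operators $G_1,G_2$ in time with a
function whose Fourier transform is smooth and compactly supported. The
smeared operators are thermal, and they and their product have compact
frequency support. For such operators $G(u)$ is entire, and
Eq.~(\ref{kms}) is equivalent to
$\langle G\Lambda\rangle_\infty=\langle\Lambda G(i\beta)\rangle_\infty$
for all $\Lambda$. Applying this twice,
\begin{equation}
\langle G_1G_2\Lambda\rangle_\infty
=\langle\Lambda\,G_1(i\beta)G_2(i\beta)\rangle_\infty ,
\notag
\end{equation}
so the product is thermal. As the smearing is removed, the factors
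converge strongly with bounded norms. The original product is therefore
thermal too.

A time derivative multiplies $\mu_\pm$ by $-i\omega$, which removes any
weight at $\omega=0$. By Eq.~(\ref{eom}), $[H_0,A]$ is therefore
thermal, and so is $[H_0,O]$ for each thermal local $O$ that commutes
with $A$. Thus all of $\cC$ is thermal. Since the contact is effective,
every local operator is thermal.

For a local $O$ away from the contact, take $G=O^\dag$ and $\Lambda=O$.
Then $\mu_+$ is positive, with mass $\langle O^\dag O\rangle_\infty$ and
first moment $\langle O^\dag[H_0,O]\rangle_\infty$, while
$\int e^{-\beta\omega}d\mu_+=\langle OO^\dag\rangle_\infty$. Jensen's
inequality gives
\begin{equation}
\beta\langle O^\dag[H_0,O]\rangle_\infty\ge
\langle O^\dag O\rangle_\infty
\ln\frac{\langle O^\dag O\rangle_\infty}{\langle OO^\dag\rangle_\infty}.
\label{eeb}
\end{equation}
Translate the equal-time state by $l$ sites and let $l\to\infty$. Every
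limit point is a state of the infinite closed chain that satisfies
Eq.~(\ref{eeb}) for all local $O$. Local operators are a core for the
generator of the dynamics, so this state is $\beta$-KMS by the
Roepstorff-Araki-Sewell theorem~\cite{BR}. A finite-range chain has only
one such state~\cite{Araki75}. Hence
\begin{equation}
\lim_{l\to\infty}\langle\theta_l\rangle_\infty=p(T_L).
\label{left}
\end{equation}
The same argument at the right end gives $p(T_R)$.

However, Eq.~(\ref{cont}) is an exact equation of motion of the open
chain wherever $q_l$ is away from the ends. The time average of
$\langle\theta_l(s)-\theta_{l+1}(s)\rangle$ is therefore at most
$2\|q_l\|/t$ in modulus. Summing over sites, the time averages of
$\theta_l$ and $\theta_{N-l}$ differ by $O(N/t)\to0$. With
Eq.~(\ref{left}) this gives $p(T_L)=p(T_R)$, a contradiction. This
proves (II).

We apply the result to the chain
\begin{equation}
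H_0=\frac J4\Big[\sum_{l=1}^{N-1}B_l+h(Z_1+Z_N)
+h'\sum_{l=2}^{N-1}Z_l\Big],
\label{xxz}
\end{equation}
where $J\ne0$, $B_l=X_lX_{l+1}+Y_lY_{l+1}+\Delta Z_lZ_{l+1}$, and
$X,Y,Z$ are Pauli matrices. The contacts are $A_L=Y_1$ and $A_R=Y_N$.
The chain of Ref.~\cite{WB} has $\Delta=1$ and $h=h'=-2B_z/J$.

Put $a=h+h'$ and $r=\sqrt{1+h^2}$. We claim that the contacts are
effective if
\begin{equation}
h\Delta\ne0,\quad\Delta^2\notin\{r^2,1+a^2\},\quad
(\Delta^2,a^2)\ne(h^2,r^2).
\label{generic}
\end{equation}
For $\Delta=1$ this holds for every $h\ne0$, both when $h'=h$ and when
$h'=0$. Some condition is necessary: for $\Delta=1$ and $h=h'=0$, a
chain fully polarized along $y$ carries no current.

By reflection symmetry it is enough to treat the left end. Write
$\partial O=(2i/J)[H_0,O]$. The algebra $\cC$ contains
\begin{align}
K&=\partial Y_1=X_1(\Delta Z_2+h)-Z_1X_2,\notag\\
K^2&=r^2+\Delta^2+2\Delta W,\qquad W=hZ_2-Y_1Y_2 .\notag
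\end{align}
So $W\in\cC$. Its eigenvalues are $\pm r$, hence $K$ is invertible in
$\cC$. For $l=2,3$, the operators $x_l=Y_1X_l$, $y_l=Y_1Y_l$, $z_l=Z_l$
are two commuting sets of Pauli matrices, and $W=hz_2-y_2$. Since $W$
commutes with $Y_1$, $\cC$ also contains
\begin{align}
V&=\partial W=(hy_2+z_2)x_3-x_2(a+hy_3+\Delta z_3),\notag\\
V^2&={\rm const}+2(a\Delta-hW)z_3+2(ah+\Delta W)y_3 .\notag
\end{align}
Conjugation by $K$ fixes $W$ and $z_3$ and reverses $y_3$. The last two
terms therefore belong to $\cC$ separately.

By Eq.~(\ref{generic}), both of their coefficients are non-zero on at
least one spectral projection $\Pi$ of $W$. Hence $\Pi y_3$ and
$\Pi z_3$ are in $\cC$. The operator $V$ anticommutes with $W$. Up to a
phase, its block $(1-\Pi)V\Pi$ is the matrix
$a+hy_3+\Delta z_3\pm irx_3$, whose determinant is
$1+a^2-\Delta^2\ne0$. A full diagonal block and an invertible
off-diagonal block generate all four blocks, so $\cC$ contains
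$x_l,y_l,z_l$ for $l=2,3$.

Next, $\partial Z_2=X_1Y_2-x_2+y_2x_3-x_2y_3$ shows that
$X_1Y_2\in\cC$. Then $X_1Y_2\,y_2=iZ_1$ and $K-y_2Ky_2=2hX_1$ give all
operators on the first spin, and hence on the first three. The rest is
an induction of the kind used in quantum control~\cite{Burgarth}. If
$\cC$ contains the first $l\ge3$ spins, then $\partial Z_l$ gives
$Y_lX_{l+1}-X_lY_{l+1}\in\cC$. Conjugation by $X_l$ separates the two
terms and yields spin $l+1$. The contacts are therefore effective.

It remains to examine the pressure. The density
$q_l=i(J/4)^2[B_{l-1},B_l]$ is the zero-field energy current. It is
conserved in the bulk~\cite{ZNP} and commutes with the total
magnetization, so it satisfies Eq.~(\ref{cont}) for every $h'$. Let
$e_l=\frac J4(B_l+h'Z_l)$ be the energy density, and
$j_l=i[e_{l-1},e_l]$ its current.

Gibbs averages of local operators in a translation-invariant
finite-range chain are real-analytic in $\beta$, including $\beta=0$.
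Connected correlations $\langle\cdot\,;\cdot\rangle_T$ decay
exponentially, uniformly in the length~\cite{Araki69}. Thus
\begin{equation}
-\frac{dp}{d\beta}=\sum_l\langle\theta_0;e_l\rangle_T
=\sum_l\langle q_0;j_l\rangle_T .
\label{dp}
\end{equation}
The second equality is standard. It follows by multiplying the
stationarity relation
$\langle\theta_0-\theta_1;e_l\rangle_T=-\langle q_0;j_l-j_{l+1}\rangle_T$
by $l$ and summing.

The operator $q_0\ne0$ is a sum of Pauli strings acting non-trivially on
three adjacent sites. At $\beta=0$ it is orthogonal to its translates,
and to the two-site operators $j_l-q_l$. Eq.~(\ref{dp}) then equals
$\langle q_0^2\rangle_{T=\infty}>0$, so $p$ is a non-constant analytic
function of $\beta$.

For the chain of Ref.~\cite{WB}, with any $J\ne0$ and $B_z\ne0$,
Eq.~(\ref{lower}) therefore holds for each $T_L$ and all $T_R<T_L$
outside a discrete subset of $(0,\infty)$. There are no exceptions when
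both temperatures are high enough.

If the field acts only on the end spins, $h'=0$, then $j_l=q_l$ and
Eq.~(\ref{dp}) is a variance per site. We recover the relation between
the pressure and the $N\to\infty$ limit of
Eq.~(\ref{drude})~\cite{VKM}:
\begin{equation}
p(T_L)-p(T_R)=\frac1\pi\int_{T_R}^{T_L}dT\,D(T)>0 .
\end{equation}
The inequality is strict because $p$ is monotonic, analytic and not
constant. In this case Eq.~(\ref{lower}) holds for {\em all}
$T_L>T_R>0$, for every XXZ chain that satisfies Eq.~(\ref{generic}).

In conclusion, the regular response found in Ref.~\cite{WB} is a
property of the exact dynamics. Eq.~(\ref{upper}) holds at every
coupling and every $\Delta T$, and so also bounds the Kubo limit
$\Delta T\to0$. The Drude weight does not appear as a singularity, but
the conservation law behind it still controls the open system. At the
temperatures specified above, the long-time current of the Heisenberg
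chain obeys $0<c\le\cJ\le\pi T\Delta T/6$ for all large $N$. This
excludes Fourier's law $\cJ\propto1/N$ in a chain of interacting
fermions, so the criterion suggested in Ref.~\cite{WB2} does not hold
for the underlying Hamiltonian model. The lower bound comes from a
compactness argument. It gives no values for $c$ and $N_0$, which depend
on the couplings and temperatures, and we have not shown that
$c/\Delta T$ stays away from zero as $\Delta T\to0$.

\begin{thebibliography}{99}
\bibitem{limit} The system's correlation functions and the $Q_\alpha$
converge in this limit. By Wick's theorem, their Dyson series involve
only bath two-point functions, which converge uniformly on bounded time
intervals. The term of order $m$ is bounded by
${\rm const}^{m+1}/\sqrt{m!}$, uniformly in $\varepsilon$. All entropies
are evaluated at $\varepsilon>0$, where they are finite, and the limit
is taken in the resulting inequalities. The strictly constant spectral
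density used in the numerics of Ref.~\cite{WB} has a divergent bath
correlation function. Our class contains densities that are constant on
any given compact band of positive frequencies.
\end{thebibliography}

\end{document}
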